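\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\RR}{RR}

\begin{document}
\title[K\"ahler structures]{The canonical class of a K\"ahler manifold with the topology of a hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact K\"ahler manifold that is homotopy equivalent to an irreducible symplectic manifold with $b_2\neq4$ has an effective and nef canonical divisor. If it is homeomorphic to the Hilbert scheme of $n\geq2$ points on a K3 surface, or orientedly homeomorphic to O'Grady's tenfold, then either it is itself irreducible symplectic, or the numerical dimension of its canonical class is half its dimension.
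\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a K3 surface and let $S^{[n]}$ be its Hilbert scheme of $n$ points. Lehn and Sorger \cite{LS} computed the rational cohomology ring of $S^{[n]}$ from that of $S$ and the combinatorics of the symmetric group. The vanishing of the canonical class is essential for their result, since on other surfaces this class deforms the product. One may therefore ask whether, conversely, the topology of $S^{[n]}$ forces the canonical class of any K\"ahler structure to vanish. The same question can be put for every irreducible symplectic manifold.

For $n=1$ the answer is negative, because Kodaira's homotopy K3 surfaces \cite{Kodaira} are properly elliptic. They are, however, minimal and not of general type. In dimension four, Oguiso and Peternell \cite[Thm.~1.10]{OP} gave a coarse classification of the projective manifolds that are orientedly homeomorphic to $S^{[2]}$, and they raised the problem of exotic structures on hyperk\"ahler manifolds. The recent proof of the SYZ conjecture \cite{EM} and the classification announced in \cite{Report} concern manifolds that are already known to be symplectic, and do not address this problem.

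The purpose of this paper is to prove minimality in every dimension, and for every deformation type with $b_2\neq4$, under the sole assumption of a homotopy equivalence. For Hilbert schemes and for O'Grady's tenfold it follows that a homeomorphic K\"ahler manifold, compatibly oriented, has one of the two numerical types seen on surfaces. In particular it is never of general type, and all its K\"ahler--Einstein metrics are hyperk\"ahler.

The main point is that a holomorphic two-form on such a manifold, although it may degenerate along a divisor, has the same lower bound for its rank on every subvariety as a symplectic form. This is forced by the cup product. That ranks of two-forms on subvarieties can be read off from cohomology classes is familiar from Voisin's work on coisotropic subvarieties \cite{Voisin}. We combine the bound with the dimension count of Ionescu and Wi\'sniewski for rational curves \cite{Wisniewski}, much as one does for contractions of symplectic manifolds \cite{Wierzba}. The last step, a comparison of Riemann--Roch formulae, is the method of Hirzebruch and Kodaira \cite{HK}.

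The paper has three parts. Section \ref{sc:ring} derives what can be seen in the cohomology ring alone. Section \ref{sc:main} states the main theorem and collects the results quoted in its proof, which occupies Section \ref{sc:proof}.

The theorem falls short of a topological characterisation of Hilbert schemes. We do not decide whether the second numerical type occurs for $n\geq2$. Nor do we exclude structures of general type on generalised Kummer varieties or on O'Grady's sixfold.

\section{The cohomology ring}\label{sc:ring}

\subsection{}\label{ss:setup}
Let $X$ be an irreducible symplectic manifold of dimension $2n$, i.e.\ a simply connected compact K\"ahler manifold whose holomorphic two-forms are the multiples of one symplectic form. Put $A:=H^*(X;\IR)$ and $b:=\dim A^2$. The Beauville--Bogomolov form $q$ on $A^2$ is positive on the K\"ahler classes of $X$ and has signature $(3,b-3)$. There is a constant $c_X>0$ such that for all $\alpha\in A^2_\IC$
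\begin{equation}\label{eq:Fujiki}
\int_X\alpha^{2n}=c_X\,q(\alpha)^n,
\end{equation}
and
\begin{equation}\label{eq:Bogomolov}
q(\alpha)=0\quad\Longrightarrow\quad\alpha^{n+1}=0.
\end{equation}
These relations are due to Beauville, Fujiki, Bogomolov and Verbitsky; see \cite[\S\S 23, 24]{GHJ}.

In this section $Y$ is a compact K\"ahler manifold together with an isomorphism of graded rings $H^*(Y;\IR)\cong A$, which we treat as an identification. Thus $Y$ is connected of dimension $2n$, and $\int_Y$ is a non-zero multiple of $\int_X$. We fix a K\"ahler class $\omega$ on $Y$. Hodge types refer to $Y$.

\begin{lemma}\label{lm:signature}---
One has $q(\omega)\neq0$. For the form $q_\omega:=q/q(\omega)$ the decomposition
$$A^2=\IR\omega\ \oplus\ (H^{2,0}\oplus H^{0,2})_\IR\ \oplus\ H^{1,1}_{{\rm prim},\IR}$$
is orthogonal, the first two summands are positive definite, the third is negative definite, and $H^{2,0}$ is isotropic. If $q(\omega)>0$, then $h^{2,0}(Y)=1$. Otherwise $b$ is even and $h^{2,0}(Y)=\frac b2-2$.
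\end{lemma}

\begin{proof}
The number $v:=\int_Y\omega^{2n}$ is positive. By (\ref{eq:Fujiki}) we get $q(\omega)\neq0$ and
$$\int_Y(\omega+t\alpha)^{2n}=v\,q_\omega(\omega+t\alpha)^n.$$
The coefficient of $t$ shows that $\alpha$ is primitive if and only if $q_\omega(\alpha,\omega)=0$. For such $\alpha$ the coefficient of $t^2$ gives
$$(2n-1)\int_Y\alpha^2\omega^{2n-2}=v\,q_\omega(\alpha).$$
The assertions on the decomposition are now the Hodge--Riemann relations. They show that $q_\omega$ has $1+2h^{2,0}$ positive squares. This number equals $3$ or $b-3$, according to the sign of $q(\omega)$.
\end{proof}

\subsection{}\label{ss:positive}
We call the identification {\em positive} if $q(\omega)>0$. As the K\"ahler cone is connected, this does not depend on $\omega$. By (\ref{eq:Fujiki}) a positive identification preserves the orientation, and for odd $n$ the converse holds. If $b$ is odd, every identification is positive by the lemma. This applies to Hilbert schemes and generalised Kummer varieties of dimension at least four, where $b=23$ and $b=7$, respectively.

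\begin{lemma}\label{lm:divisible}---
Let $\sigma\neq0$ be a holomorphic two-form on $Y$. For $0\leq k\leq n$ the class $\omega^{n+k}$ is divisible by $(\sigma\bs)^k$ in $A_\IC$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:signature} we may rescale $\sigma$ so that $q_\omega(\sigma,\bs)=\frac12$. Then $\sigma+t\omega-t^2\bs$ is isotropic for every $t\in\IC$, and its $(n+1)$-st power vanishes by (\ref{eq:Bogomolov}). For $0\leq j\leq n$ the coefficient of $t^{n+1-j}$ yields
\begin{equation}\label{eq:relation}
\sum_{0\leq 2i\leq n+1-j}(-1)^i\,
\frac{\sigma^{j+i}\,\bs^{i}\,\omega^{n+1-j-2i}}{(j+i)!\,i!\,(n+1-j-2i)!}=0.
\end{equation}
Put $m_j:=(\sigma\bs)^j\omega^{n+k-2j}$ for $0\leq2j\leq n+k$. If $j<k$, we may multiply (\ref{eq:relation}) by $\bs^j\omega^{k-1-j}$. This expresses $m_j$ as a linear combination of the $m_i$ with $i>j$. By induction, $m_0=\omega^{n+k}$ is a combination of the $m_i$ with $i\geq k$.
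\end{proof}

\begin{proposition}\label{pr:corank}---
Let $\sigma\neq0$ be a holomorphic two-form on $Y$, and let $Z\subset Y$ be an irreducible closed analytic subset of codimension $c$. Then the kernel of $\sigma|_{T_zZ}$ has dimension at most $c$ for all $z$ outside a proper analytic subset of $Z_{\rm reg}$. In particular, $\sigma^n$ is a non-zero section of $K_Y$.
\end{proposition}

\begin{proof}
If $c\geq n$, then $\dim Z\leq c$ and there is nothing to prove. Otherwise Lemma \ref{lm:divisible} provides a closed form $\eta$ such that
$$0<\int_Z\omega^{2n-c}=\int_{Z_{\rm reg}}\sigma^{n-c}\wedge\eta.$$
Hence the holomorphic form $\sigma^{n-c}$ does not vanish identically on the connected manifold $Z_{\rm reg}$. Wherever it is non-zero, the kernel of $\sigma|_{T_zZ}$ has dimension at most $(2n-c)-2(n-c)=c$. The last assertion is the case $Z=Y$.
\end{proof}

Note that $Z$ is allowed to lie in the divisor on which $\sigma$ degenerates.

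\subsection{}\label{ss:LLV}
We turn to the Hodge structure in higher degrees. Let $\gothg\subset{\rm End}(A)$ be the Lie algebra generated by the $\mathfrak{sl}_2$-triples $(e_\alpha,h,f_\alpha)$ of all classes $\alpha\in A^2$ with the hard Lefschetz property. By the theorem of Looijenga, Lunts and Verbitsky \cite{LL,Verbitsky}, the degree zero part of $\gothg$ is $\so(A^2,q)\oplus\IR h$. The subalgebra $\so(A^2,q)$ acts on $A$ by derivations, extending its standard action on $A^2$. It contains the operator $J_X$ which acts on $H^{r,s}(X)$ as $\sqrt{-1}\,(r-s)$.

We need two further facts.
\begin{enumerate}
\item Let $X$ be a deformation of $S^{[n]}$, and let $A^+$ be the ideal of elements of positive degree. Then each homogeneous component of $A^+/(A^+)^2$ is isomorphic to an $\so(A^2,q)$-submodule of $A^2\oplus\IR$. This is due to Markman \cite[\S4]{Markman}.
\item Let $X$ be a deformation of O'Grady's tenfold. Then $A$ is the sum of two non-isomorphic absolutely irreducible $\gothg$-modules. This is due to Green, Kim, Laza and Robles \cite[Thm.~1.1]{GKLR}.
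\end{enumerate}

\begin{proposition}\label{pr:Hodge}---
Let $X$ be a deformation of $S^{[n]}$ or of O'Grady's tenfold, and let the identification be positive. Then $X$ and $Y$ have the same Hodge numbers. In particular, $\chi(\ko_Y)=n+1$.
\end{proposition}

\begin{proof}
Let $J_Y$ be the real derivation of $A$ which acts on $H^{r,s}(Y)$ as $\sqrt{-1}\,(r-s)$. By Lemma \ref{lm:signature} its restriction to $A^2$ is skew for $q$. Let $J\in\so(A^2,q)\subset\gothg$ be the element with the same restriction.

On $A^2_\IC$ each of $J$ and $J_X$ has the eigenvalues $\pm2\sqrt{-1}$ on two isotropic lines spanning a non-degenerate plane, and vanishes on the orthogonal complement. So they are conjugate under ${\rm Spin}(A^2_\IC)$. It follows that $J$ is semisimple on $A$, and that in each degree it has the same eigenvalues and multiplicities as $J_X$. It suffices to show that $D:=J_Y-J$ vanishes.

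The derivation $D$ has degree zero and kills $A^2$. It therefore commutes with $h$ and all $e_\alpha$. Since $f_\alpha$ is determined by $e_\alpha$ and $h$, it commutes with all of $\gothg$. In particular $J_Y$ and $J$ commute, and $D$ is semisimple with purely imaginary eigenvalues. On the other hand, an endomorphism of a sum of pairwise non-isomorphic absolutely irreducible real modules has real eigenvalues.

In case (2) of \ref{ss:LLV} this gives $D=0$. In case (1) it shows that $D$ vanishes on $A^+/(A^+)^2$. As $D$ is semisimple, its kernel then contains a system of generators of $A$, and again $D=0$.
\end{proof}

\section{K\"ahler structures}\label{sc:main}

\subsection{}
We write $K$ for the class of the canonical bundle of $Y$ in $H^2(Y;\IR)$. It is called nef if it lies in the closure of the K\"ahler cone. A homeomorphism is called positive if it induces a positive identification in the sense of \ref{ss:positive}. Our main result is the following.

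\begin{theorem}\label{th:main}---
Let $X$ be an irreducible symplectic manifold of dimension $2n$, and let $Y$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $Y$ is homotopy equivalent to $X$ and $b_2(X)\neq4$, then $K_Y$ is effective and nef.
\item If there is a positive homeomorphism $Y\to X$, then $K_Y$ is effective and nef, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is irreducible symplectic;
\item[(b)] $K^n\neq0$, $K^{n+1}=0$ and $\chi(\ko_Y)=n+1$;
\item[(c)] $\int_YK^{2n}>0$ and $\chi(\ko_Y)>n+1$.
\end{enumerate}
\item Case {\rm(c)} does not occur if $X$ is a deformation of $S^{[n]}$ or of O'Grady's tenfold.
\end{enumerate}
\end{theorem}

\begin{corollary}---
Let $Y$ be a compact K\"ahler manifold that is homeomorphic to $S^{[n]}$, $n\geq2$, or orientedly homeomorphic to O'Grady's tenfold. Then $Y$ is minimal and not of general type. It is irreducible symplectic if it carries a K\"ahler--Einstein metric, or if it is projective of Picard number one, or if $K^2=0$ in $H^4(Y;\IR)$.
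\end{corollary}

\begin{proof}
The homeomorphism is positive by \ref{ss:positive}, so we are in case (a) or (b). Thus $K$ is nef and $K^{2n}=0$, and $Y$ is not of general type. Under either of the first two hypotheses $K$ is a multiple of a K\"ahler class, and hence zero. The third excludes (b) because $n\geq2$.
\end{proof}

\subsection{}
The proof of Theorem \ref{th:main} is given in the next section. It uses the homotopy invariance of Stiefel--Whitney classes, Novikov's theorem that homeomorphisms preserve rational Pontryagin classes \cite{Novikov}, and the two results below.

For projective manifolds the first of these is Mori's theorem \cite{Mori}. In general it follows from the theorem of Cao and H\"oring \cite{CH}, whose hypothesis is supplied by Ou's characterisation of uniruled K\"ahler manifolds \cite{Ou}.

\begin{theorem}\label{th:Mori}---
If the canonical bundle of a compact K\"ahler manifold is effective but not nef, then it has negative degree on some rational curve.
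\end{theorem}

In the second, the existence of the polynomial is due to Fujiki and Huybrechts \cite[\S23]{GHJ}, and the positivity to Jiang \cite{Jiang}.

\begin{theorem}\label{th:Jiang}---
There is a polynomial $\RR_X$ of degree $n$ with constant term $n+1$ such that
$$\int_Xe^{\alpha}\td(X)=\RR_X(q(\alpha))\qquad\text{for all }\alpha\in A^2.$$
All its coefficients are positive.
\end{theorem}

The geometric input of this paper is the next proposition. Its hypothesis involves only the real cohomology ring and the existence of a two-form.

\begin{proposition}\label{pr:length}---
Let $Y$ be as in \ref{ss:setup} with $h^{2,0}(Y)\neq0$. If $K$ is not nef, then $Y$ contains a rational curve $C$ with $K\cdot C=-1$.
\end{proposition}

\begin{example}---
Such curves can occur. Blow up a point on a minimal surface with $p_g=1$, $b_1=0$ and $K^2=1$. The intersection form of the resulting surface has signature $(3,19)$. So this non-minimal surface of general type has the real cohomology ring of a K3 surface.
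\end{example}

\begin{example}---
Case (b) occurs for $n=1$, where $Y$ may be a properly elliptic surface $T$ homeomorphic to $S$. The Hilbert square $T^{[2]}$ does not give an example for $n=2$.

To see this, compute on its double cover, the blow-up of $T\times T$ along the diagonal. Let $F$ be the exceptional divisor, and for $a\in H^2(T;\IR)$ let $\tilde a$ be the pull-back of $a\otimes1+1\otimes a$. Then
$$\int F\tilde a^3=0,\qquad \int F^3\tilde a=\pm2\,K_T\cdot a.$$
For general $a$, the polynomial $\int(\tilde a+tF)^4$ in $t$ thus has a non-zero constant term, no linear term, and a non-zero cubic term. It is not a multiple of a square, so that (\ref{eq:Fujiki}) fails on $T^{[2]}$. This is the simplest instance of the deformation of the product by the canonical class mentioned in \cite{LS}.
\end{example}

\section{Proof of Theorem \ref{th:main}}\label{sc:proof}

\subsection{}\label{ss:family}
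We first prove Proposition \ref{pr:length}, in three steps. We choose a family of rational curves that cannot break, we bound the number of its members through two points, and we apply Proposition \ref{pr:corank} to the locus swept out by the family. The theorem is deduced in \ref{ss:end}.

Let $\sigma\neq0$ be a holomorphic two-form on $Y$, and assume that $K$ is not nef. By Proposition \ref{pr:corank} and Theorem \ref{th:Mori} there are rational curves on which $K$ is negative. Only finitely many classes in $H_2(Y;\IR)$ are represented by curves of bounded $\omega$-degree. Hence among these rational curves there is one, say $C$, of minimal $\omega$-degree. Put $\ell:=-K\cdot C\geq1$. We must show that $\ell=1$.

Let $M$ be an irreducible component, with its reduced structure, of the complex space of holomorphic maps $\IP^1\to Y$ that contains the normalisation of $C$. Deformation theory and Riemann--Roch give, for $f\in M$,
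\begin{equation}\label{eq:dimM}
\dim M\geq\chi(\IP^1,f^*T_Y)=2n+\ell.
\end{equation}
The connected group $G:={\rm PGL}_2(\IC)$ acts on $M$ by reparametrisation. Let $\IC^*\subset G$ be the subgroup fixing $0$ and $\infty$, and let $e_0,e_\infty:M\to Y$ be the evaluations at these two points. They have the same image, which we call $E$.

\begin{lemma}\label{lm:compact}---
Every sequence $(f_k)$ in $M$ has a subsequence that converges in $M$ after reparametrisation by elements of $G$. If $f_k(0)=x$ and $f_k(\infty)=y$ for all $k$, where $x\neq y$, these elements can be taken in $\IC^*$.
\end{lemma}

\begin{proof}
By Gromov's compactness theorem \cite[Ch.~5]{MS}, a subsequence converges to a stable map of genus zero, without marked points, of class $[C]$. The class $K$ is negative on one of its components. By the choice of $C$, this component carries the whole $\omega$-degree, so all the others are constant. If there were several components, the dual tree would have at least two ends, and by stability none of the ends could be constant. So there is only one component. This means that $f_k\circ g_k$ converges uniformly to a map $f$, for suitable $g_k\in G$. As $M$ is closed, $f\in M$.

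For the second claim we may assume that $g_k^{-1}(0)$ and $g_k^{-1}(\infty)$ converge. Their limits are distinct, since $f$ maps them to $x$ and $y$. So there is a convergent sequence $(h_k)$ in $G$ with $h_k(0)=g_k^{-1}(0)$ and $h_k(\infty)=g_k^{-1}(\infty)$. Replace $g_k$ by $g_kh_k\in\IC^*$.
\end{proof}

\begin{lemma}\label{lm:locus}---
$E$ is an irreducible closed analytic subset of $Y$.
\end{lemma}

\begin{proof}
Exhaust $M$ by relatively compact open sets. By Lemma \ref{lm:compact} one of them meets every $G$-orbit. Let $M_0$ be the saturation of its closure under the compact group ${\rm PSU}(2)$. This group is transitive on $\IP^1$, so the compact set $M_0$ satisfies $e_0(M_0)=E$.

Thus $e_0$ is semi-proper: the intersection of its image with any compact set is the image of a compact set. By Kuhlmann's extension of Remmert's theorem \cite{Kuhlmann}, a semi-proper holomorphic map has closed analytic image. The image is irreducible because $M$ is.
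\end{proof}

The following is Mori's bend-and-break lemma. We include a proof that does not require $Y$ to be projective.

\begin{lemma}\label{lm:break}---
If $x\neq y$, the fibre of $(e_0,e_\infty):M\to Y\times Y$ over $(x,y)$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $N$ be an irreducible component of the fibre. It is closed and stable under $\IC^*$. By Lemma \ref{lm:compact} the modulus of a $\IC^*$-invariant holomorphic function on $N$ attains its supremum. So every such function is constant.

Choose local coordinates centred at $x$ and at $y$, and let $z$ be the coordinate on $\IP^1$. The Taylor coefficients of the coordinates of $f\in N$ at $0$ and at $\infty$ are holomorphic functions on $N$. A coefficient of $z^i$ at $0$ has weight $i$, and a coefficient of $z^{-j}$ at $\infty$ has weight $-j$. Fix $f_0\in N$. As $f_0$ is not constant, there is a coefficient $u$ at $\infty$, of some weight $-j<0$, with $u(f_0)\neq0$.

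If $a$ is a coefficient at $0$ of weight $i$, then $a^ju^i$ is invariant and hence constant. Therefore $a$ takes only finitely many values on
$$N':=\{f\in N\,|\,u(f)=u(f_0)\}.$$
All Taylor coefficients at $0$ are thus constant on each connected component of $N'$, and these components are points. Since $N'$ is non-empty and defined by one equation, $\dim N\leq1$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:length}}
Let $c$ be the codimension of $E$. Choose a smooth point $f\in M$ at which $e_\infty$ and $(e_0,e_\infty)$ have maximal rank, such that $f(0)$ and $y:=f(\infty)$ are distinct smooth points of $E$, and such that the conclusion of Proposition \ref{pr:corank} holds for $Z=E$ at $y$. Each of these conditions holds on a dense open subset of $M$.

The tangent space $V:=T_fM$ is a subspace of $H^0(\IP^1,f^*T_Y)$, and the differentials of $e_0$ and $e_\infty$ are the evaluations of sections. Put
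$$V_0:=\{s\in V\,|\,s(0)=0\},\qquad W:=\{s(\infty)\,|\,s\in V_0\}\subset T_yE.$$
By (\ref{eq:dimM}) we have $\dim V_0\geq\dim M-\dim E\geq\ell+c$. The kernel of $V_0\to W$ is the kernel of the differential of $(e_0,e_\infty)$. This map has constant rank near $f$, so by Lemma \ref{lm:break} the kernel has dimension at most one. Hence
\begin{equation}\label{eq:dimW}
\dim W\geq\ell+c-1.
\end{equation}

For $s,s'\in V$ the function $\sigma(s,s')$ is holomorphic on $\IP^1$ and therefore constant. If $s\in V_0$, it vanishes at $0$, and so it vanishes at $\infty$. The vectors $s'(\infty)$, $s'\in V$, fill up $T_yE$ by the choice of $f$. Consequently $W$ lies in the kernel of $\sigma|_{T_yE}$, and Proposition \ref{pr:corank} gives $\dim W\leq c$. Comparing with (\ref{eq:dimW}), we find $\ell\leq1$.\qed

\subsection{}\label{ss:end}
We can now prove Theorem \ref{th:main}. In the situations of (1) and (2) we have $h^{2,0}(Y)\neq0$ by Lemma \ref{lm:signature}, so $K_Y$ is effective by Proposition \ref{pr:corank}. Since $c_1(X)=0$, the class $w_2(X)$ vanishes, and so does $w_2(Y)$. Thus $K$ has even degree on every curve, and it is nef by Proposition \ref{pr:length}. This proves (1) and the first assertion of (2).

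Assume now that the identification comes from a positive homeomorphism. Then $\int_Y=\int_X$. Novikov's theorem gives $\hat A(Y)=\hat A(X)=\td(X)$, and by Riemann--Roch and Theorem \ref{th:Jiang}
\begin{equation}\label{eq:chi}
\chi(\ko_Y)=\int_Ye^{-K/2}\hat A(Y)=\RR_X\!\left(\tfrac14q(K)\right).
\end{equation}
The class $K$ is a limit of K\"ahler classes, so $q(K)\geq0$. There are three cases.

\medskip\noindent
{\em Case 1}: $K=0$. An effective divisor with zero class on a compact K\"ahler manifold is empty. So $\sigma^n$ has no zeros, and $\sigma$ is symplectic. As $Y$ is simply connected and $h^{2,0}(Y)=1$, we are in case (a).

\medskip\noindent
{\em Case 2}: $K\neq0$ and $q(K)=0$. Then $K^{n+1}=0$ by (\ref{eq:Bogomolov}), and $\chi(\ko_Y)=n+1$ by (\ref{eq:chi}). The form $q$ is negative definite on the primitive real $(1,1)$-classes, so $q(K,\omega)\neq0$. The coefficient of $t^n$ in (\ref{eq:Fujiki}) for $\alpha=\omega+tK$ gives
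$$\binom{2n}{n}\int_YK^n\omega^n=c_X\,\big(2q(K,\omega)\big)^n\neq0.$$
Hence $K^n\neq0$, and we are in case (b).

\medskip\noindent
{\em Case 3}: $q(K)>0$. Then $\int_YK^{2n}>0$ by (\ref{eq:Fujiki}). As the coefficients of $\RR_X$ are positive, (\ref{eq:chi}) gives $\chi(\ko_Y)>n+1$. This is case (c).

\medskip
This proves (2). For the deformation types in (3), Proposition \ref{pr:Hodge} shows that $\chi(\ko_Y)=n+1$, which excludes (c).\qed

\end{document}
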